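# Stack-Like and Working-Set Heaps Without Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open problems on adaptive heaps. First, we give a word-RAM heap with constant amortized time for insert and decrease-key, in which deleting an item costs the logarithm of the number of newer items still present. Second, we give a pointer-machine heap with the working-set bound and constant amortized time for insert and decrease-key. This makes Dijkstra's algorithm universally optimal on a pointer machine. We also show that, for any prior $p$ on the deletion order $\pi$, a heap can perform $m$ operations with $O(m+\log(1/p(\pi)))$ comparisons. All constructions are deterministic.

## 1. Introduction

A heap supports *insert*, *find-min*, *decrease-key* and *delete*. The last two receive a pointer to an item. Delete-min is find-min followed by delete. Keys can only be compared and copied. We consider $m$ operations on an initially empty heap. Logarithms are binary, and $\sum_x$ ranges over the deleted items.

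At the moment an item $x$ is deleted, define:

- its **age** $\Gamma_x$, the number of insertions since that of $x$, counting $x$;
- its **stack size** $s_x$, the number of items *still present* that were inserted no earlier than $x$.

The *working-set bound* charges $O(1+\log\Gamma_x)$ for the deletion. The *stack-like bound* charges $O(1+\log s_x)$. Since $s_x\le\Gamma_x$, the second is stronger. Inserting $n$ items and deleting them in reverse order costs $O(n)$ under the stack-like bound and $\Theta(n\log n)$ under the working-set bound.

### Previous results

The study of working-set heaps began with Iacono [11]. The best known bounds are below, with $O(\cdot)$ omitted and $n$ the heap size.

| Heap | Insert | Decrease-key | Deletion |
|---|---|---|---|
| Elmasry [4]; Elmasry, Farzan, Iacono [5] | $1$ | as deletion | $\log s_x$ |
| Haeupler, Hladík, Rozhoň, Tarjan, Tětek [10], word RAM | $1$ | $1$ | $\log\Gamma_x$ |
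| van der Hoog, Iacono, Rotenberg, Rutschmann [15], pointer machine | $1$ | $\alpha(n)$ | $\log\Gamma_x$ |
| Haeupler, Hladík, Rozhoň, Tarjan [9] | $\log^{*(k)}n$ | $1$ | $\log s_x$ |
| **Theorem 1**, word RAM | $1$ | $1$ | $\log s_x$ |
| **Theorem 2**, pointer machine | $1$ | $1$ | $\log\Gamma_x$ |

Here $\alpha$ is the inverse Ackermann function. For any fixed $k$, $\log^{*(k)}$ is the $k$-th of the functions $\log^*,\log^{**},\dots$

Elmasry, Farzan and Iacono [5] asked whether their deletion bounds are compatible with constant-time decrease-key. The 2026 heap of [9] achieves this only with super-constant insertion time. Van der Hoog et al. [15] asked whether their inverse-Ackermann overhead is necessary on a pointer machine. We answer both questions.

### New results

**Theorem 1.** There is a word-RAM heap that executes any $m$ operations in time $O(m+\sum_x\log s_x)$.

Corollary 6 extends this to the two-sided and multiple-finger bounds of [5].

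**Theorem 2.** There is a pointer-machine heap that executes any $m$ operations in time $O(m+\sum_x\log\Gamma_x)$.

These bounds are amortized. The deletion bounds of [4, 5, 15] hold in the worst case, which we do not claim.

Theorem 2 applies directly to shortest paths. Fix a graph $G=(V,E)$ and a source that reaches every vertex. Let $\mathrm{OPT}(G)$ be the minimum, over correct comparison-addition algorithms, of the worst-case time over positive edge weights to list the vertices by distance. Every run of Dijkstra's algorithm satisfies $|E|+\sum_v\log\Gamma_v=O(\mathrm{OPT}(G))$ [10, 16]. With our heap it therefore takes $O(\mathrm{OPT}(G))$ time on a pointer machine. The previous bound was $O(\mathrm{OPT}(G)+|E|\,\alpha(|V|))$ [15].

Our third result counts comparisons only. Number the items $1,2,\dots$ in insertion order. A *record* is a finite sequence of distinct positive integers. The record of an execution lists its deleted items in order of deletion.

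**Theorem 3.** Let $p$ assign nonnegative weights of total at most $1$ to the records. In the decision-tree model there is an online heap that makes at most
$$12m+8\log(1/p(\pi))$$
comparisons on every sequence of $m$ operations with record $\pi$.

Up to constants, this extends Fredman's bound for sorting under a known set of possible orders [6] to online heaps with decrease-key. It also gives Rutschmann's unified bound [14], in comparisons, with constant-cost decrease-key. His heap has no fast decrease-key.

### Approach and credit

Theorem 1 follows the design of biased predecessor search by Bose, Fagerberg, Howat and Morin [3]. They serve the most favoured elements by constant-time word-RAM lookup. They also obtain biased bounds from ordinary structures on layers of size $2^{2^j}$, where one full layer certifies that the next is affordable. We combine these two devices. The layering goes back to Iacono's working-set structure (see [1]) and was used for heaps in [9, 10]. Moving items between layers in bundles is from [9].

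Three ingredients are new.

1. A heap that decides which roots to link by a predecessor search on insertion order (Lemma 5). Its rule of removing both members of an inversion recalls Splitsort [12].
2. A constant-amortized-time solution to the index problem of [15] (Lemma 4).
3. Delayed linking, which removes the need for union-find (Section 5).

Theorem 3 replaces the predecessor search by a weighted-majority vote [13]. Blum, Chawla and Kalai [2] used such weighting for search trees.

## 2. Preliminaries

Our word RAM has $w$-bit words, and the heap holds fewer than $2^w$ items. The most significant set bit of a word can be found in constant time [8]. Hence a subset of $\{1,\dots,4w\}$, stored as a bit mask, supports updates, predecessor, successor and minimum in constant time.

A pointer-machine node holds $O(1)$ pointers, keys and bits. We use no arithmetic in that model.

We need two facts from Fredman and Tarjan [7].

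**(F1)** A Fibonacci heap runs on a pointer machine. Find-min takes constant time. Insert and decrease-key take constant amortized time, and delete takes $O(1+\log n)$ amortized time. Its contents can be listed in linear time.

**(F2)** Consider a forest in which the *rank* of a node is its number of children. We may add a singleton, delete a root, link two roots of equal rank, or cut a node from its parent. A non-root is cut as soon as it has lost two children since it last became a child. Then these *cascading* cuts are no more numerous than the other cuts. Moreover, a node of rank $r$ has at least $\varphi^r$ descendants, counting itself, where $\varphi=(1+\sqrt5)/2$.

## 3. A biased index

**Lemma 4.** A pointer machine can maintain cells $1,\dots,L$ under the operations below. Cell $i$ holds a value $v_i$, which is a labelled key or $\infty$. Cells are specified by pointers.

- *min* returns a smallest value, in $O(1)$ time.
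- *lower*$(i,v)$ replaces $v_i$ by $v$ if $v<v_i$, in $O(1)$ amortized time.
- *rewrite*$(i)$ replaces $v_1,\dots,v_i$ by arbitrary given values, in $O(i)$ amortized time.
- *append* adds a cell of value $\infty$, in $O(1)$ amortized time.

**Proof.** Pad the cells with $\infty$ so that $L+1$ is a power of two. Call the intervals $[2^j,2^{j+1})$ *blocks*. We partition the cells into *pools*, each a union of consecutive blocks. Cells and pools are kept in doubly linked lists, and the first cell of each block is flagged. Every cell points to its pool.

Each cell is *active* or *inactive*. A pool $P$ stores a list of its active cells and a pointer to a smallest one. Write $a(P)$ for its first index, $n(P)$ for its number of active cells, and $\mu(P)$ for their minimum value ($\infty$ if there are none). We maintain two invariants.

- **(I1)** Ignoring the first pool, $\mu$ is nondecreasing from left to right.
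- **(I2)** For every inactive cell $i$ there is a cell $i'>i$ with $v_{i'}\le v_i$.

By (I2), the rightmost cell of minimum value is active. By (I1), *min* need only inspect the first two pools.

*Retiring a pool.* A pool $Q$ is *retirable* if it is not first and has a right neighbour $P$ with $\mu(P)<\mu(Q)$. To retire $Q$, make all its cells inactive and add them to its left neighbour $R$. This preserves (I2), since a cell of $P$ is smaller than every newly inactive cell. It leaves $a(R)$, $n(R)$ and $\mu(R)$ unchanged.

To implement the merge, move the fields of $R$ into the node that represented $Q$, and redirect the old cells of $R$ to that node. There are fewer than $a(Q)$ such cells. Retirement thus costs $O(n(Q)+a(Q))$, however long $Q$ is. We prepay it by charging $O(1)$ whenever a cell is activated and $O(a(Q))$ whenever a pool $Q$ is created.

*Lower.* If $v<v_i$, set $v_i=v$, activate $i$ if necessary, and update the minimum of its pool $P$. Then retire the left neighbour of $P$ for as long as it is retirable. This restores (I1) and preserves (I2). Apart from prepaid work, the cost is $O(1)$.

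*Rewrite.* Let $P=[a,e)$ be the pool containing $i$. Let $q$ be the least power of two greater than $\max(i,n(P))$. Since $e$ is also such a power of two, $a<q\le e$. We find cell $q$ by walking from cell 1 in step with the active list of $P$, and then continuing to the first block start beyond both that point and $i$. Now do the following.

1. Install the new values. Make each block in $[1,q)$ a new pool with all its cells active.
2. If $q<e$, make $[q,e)$ a new pool, keeping its active cells. Find its minimum by scanning the active list of $P$.
3. Visit the new pools from right to left, retiring each one that is retirable when visited.

After step 2, every inactive cell has index at least $q>i$. Its value and its witness in (I2) are therefore unchanged. Step 3 restores (I1). The first indices of the new pools sum to at most $2q$. So the cost, including all prepayments, is $O(q)=O(i+n(P))$.

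To pay for the term $n(P)$, use a sufficiently large constant multiple of the potential
$$\Phi=\sum_Q\max\{0,\;n(Q)-a(Q)\}.$$
A *lower* raises $\Phi$ by at most one, and retirement never raises it. Every pool created by *rewrite* contributes zero. Since $a(P)\le i$, a *rewrite* decreases $\Phi$ by at least $n(P)-i$. Its amortized cost is therefore $O(i)$.

*Append.* When the padding is exhausted, double $L+1$ and rebuild using steps 1 and 3 on all cells. This costs $O(1)$ per appended cell. ∎

## 4. The stack-like heap

### 4.1 A heap on a small universe of positions

**Lemma 5.** Suppose each item is inserted with a *position* in $\{1,\dots,4w\}$, and the items present have distinct positions. Let $\rho_x$ be the number of items with position at most that of $x$ when $x$ is deleted. Any $m$ heap operations can be executed in time $O(m+\sum_x\log\rho_x)$.

**Proof.** Maintain a heap-ordered forest obeying the rules of (F2), with two more invariants.

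- **(P1)** Every child has a smaller position than its parent.
- **(P2)** For each $r$, the roots of rank $r$, listed by increasing position, have nondecreasing keys.

Call the list in (P2) the *chain* $C_r$, and store it as a bit mask of positions. One array maps positions to items. It needs no initialization, since we read only occupied positions. Chains are created when first needed.

By (P1), all descendants of $x$ are counted by $\rho_x$. So (F2) gives, at the deletion of $x$,
$$\operatorname{rank}(x)\le\log_\varphi\rho_x.\tag{1}$$

*Placing a root.* During an operation, some roots may be *loose*, meaning that they are in no chain. To place a loose root $x$ of rank $r$, find its predecessor $y$ and successor $z$ by position in $C_r$. Apply the first case that holds.

1. If $z$ exists and $\operatorname{key}(z)<\operatorname{key}(x)$, remove $z$ from $C_r$, make $x$ its child, and place $z$.
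2. If $y$ exists and $\operatorname{key}(x)<\operatorname{key}(y)$, remove $y$ from $C_r$, make it a child of $x$, and place $x$ again.
3. Otherwise insert $x$ into $C_r$.

Each round takes constant time. Each link joins roots of equal rank and respects heap order and (P1). Removing a member of a chain preserves (P2), and so does case 3.

*Operations.* To *detach* a root, remove it from its chain. To detach a non-root, cut it and perform the cascading cuts. If a root loses a child in this process, remove that root from its chain too.

- Insert creates a loose singleton.
- Decrease-key detaches the item and changes its key.
- Delete detaches the item and discards it, leaving its children loose.

Each of these operations then places all loose roots.

*Finding the minimum.* Let $\ell(x)$ be the number of links in which $x$ has become the parent. Keep an index (Lemma 4) whose cell $r+1$ satisfies two conditions.

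- **(a)** Its value is at most every key in $C_r$.
- **(b)** If its value is finite, its label is a present item $y$ with $\ell(y)\ge r$ and with key at most that value.

By (a), the smallest cell value is at most the minimum key in the heap. By (b), its label is an item of minimum key.

When $x$ enters $C_r$, call *lower*$(r+1,\operatorname{key}(x))$ with label $x$. This respects (b), since $\ell(x)\ge\operatorname{rank}(x)=r$. When an item leaves a chain, do nothing to the index.

Only the deletion of an item $x$ can violate (b), and only in cells $1,\dots,\ell(x)+1$. At the end of that deletion, rewrite those of these cells that exist with the true chain minima. By (P2), each minimum is the first member of its chain. The amortized cost is $O(1+\ell(x))$.

*Total cost.* Let $R$ be the sum of the ranks of the items at their deletion. There are at most $2m$ cuts by (F2). Hence $O(m)+R$ roots are created or made loose outside the placement procedure. Each link removes a root, so there are $O(m+R)$ links and placement rounds.

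Finally, $\ell(x)-\operatorname{rank}(x)$ is the number of children cut from $x$. Thus $\sum_x\ell(x)\le R+2m$. The total time is $O(m+R)$, and (1) completes the proof. ∎

### 4.2 Proof of Theorem 1

**Structure.** Keep the items in a list from newest to oldest. A prefix of this list, the *front*, is stored in the heap of Lemma 5. The rest is divided into consecutive nonempty *bundles* of at most $w$ items. Each bundle is a Fibonacci heap, and the key of a bundle is its minimum key.

The list of bundles is divided into consecutive *layers* $0,1,2,\dots$, newest first. Layer $j$ has capacity $2^{2^j}$ bundles, and every nonempty layer except the last is full. A capacity too large for a word is treated as infinite.

Each layer is a Fibonacci heap of its bundles and knows its first and last bundle. Items point to their bundles, and bundles point to their layers. Cell $j+1$ of an index holds the minimum of layer $j$. Find-min consults the front and this index.

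**Creating or destroying a bundle costs $O(w)$ amortized time.** Building or listing its heap costs $O(w)$. To restore the layer sizes, move at most one bundle across each layer boundary. By (F1), this costs $O(2^j)$ in layer $j$. A full layer has $2^{2^j}<2^w$, so these costs sum to $O(w)$. Then rewrite the whole index, which has $O(\log w)$ cells.

**Maintaining the front.** Divide the execution into phases, each containing $w$ operations that are insertions or deletions. At the start of each phase we require that the front has at most $3w$ items, and at least $2w$ if any bundle exists. This holds initially. During a phase, the front therefore has at most $4w$ items, and at least $w$ if any bundle exists.

At the end of a phase, restore the requirement as follows.

- If the front has more than $3w$ items, turn its $w$ oldest items into a new bundle.
- While the front has fewer than $2w$ items and a bundle exists, destroy the newest bundle and add its items to the front.

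Then build a fresh heap for the front. Give its items positions $w+1,w+2,\dots$, from newest to oldest. Insertions during the next phase enter the front at positions $w,w-1,\dots$ Thus $\rho_x=s_x$ for every item deleted from the front.

There are at most $m/w$ completed phases, and each creates at most one bundle. Each bundle is destroyed at most once. So all rebuilding of the front, and all creation and destruction of bundles, costs $O(m)$. By Lemma 5, operations on front items cost $O(m+\sum_x\log s_x)$ in total.

**Operations on bundled items.** For decrease-key, decrease the key in the bundle. If the bundle's minimum falls, decrease the bundle's key in its layer and call *lower* on the index. This costs $O(1)$ amortized time.

To delete $x$ from a bundle in layer $j$, first delete it from the bundle's heap, at cost $O(\log w)$. If the bundle is now empty, destroy it, which is already paid for. Otherwise, delete and reinsert the bundle in the layer's heap with its new key, and call *rewrite*$(j+1)$. This costs $O(2^j)$.

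The front holds at least $w$ items newer than $x$, so $\log w\le\log s_x$. If $j\ge1$, layer $j-1$ holds $2^{2^{j-1}}$ nonempty bundles of newer items, so $2^j\le2\log s_x$. The deletion therefore costs $O(1+\log s_x)$. ∎

### 4.3 Two-sided and multiple-finger bounds

Let $q_x$ be the number of items present at the deletion of $x$ that were inserted no later than $x$. Known reductions [5, 9] now give the following.

**Corollary 6.** Theorem 1 holds with $s_x$ replaced by $\min(s_x,q_x)$. Further, suppose the user marks a constant number of moments as *time fingers* when they occur. Then the minimum may also include, for each finger, one plus the number of present items inserted between $x$ and that finger.

**Proof.** Split the items into a newer and an older part, each stored by Theorem 1. Build the newer part from oldest to newest, and the older part from newest to oldest. Insertions go to the newer part.

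Whenever one part has size $A$ and the other has size $B$ with $A>2B+1$, rebuild with an even split. A rebuilding of $n$ items follows at least $n/3$ updates, so it costs $O(1)$ per update.

An item $x$ in the newer part has stack size $s_x$ there, and the balance condition gives $s_x\le2q_x$. The older part is symmetric. This proves the first claim.

For the second, start a new two-sided heap at each finger. Find-min inspects the constantly many heaps. ∎

## 5. The pointer-machine heap: proof of Theorem 2

The heap of [15] melds groups of items as they age and uses union-find to locate an item's group. We never meld groups. Instead, a root must wait before it may gain another child.

### Structure

Maintain a heap-ordered forest, with no cascading cuts. The *level* $\ell(x)$ is the number of links in which $x$ has become the parent. It never decreases, and $x$ has at most $\ell(x)$ children.

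The *clock* $t$ counts insertions. We keep a linked list of the levels $r$ with $2^r\le t$. Each item points to its level, and each level stores one binary digit of $t$.

Each level has two Fibonacci heaps, its *open room* and its *closed room*. Every root of the forest is stored in one room of its level and points to that room. Cell $r+1$ of an index holds the minimum over both rooms of level $r$. Find-min reads the index.

To *send* a root $x$, insert it into the open room of level $\ell(x)$ and call *lower* on that level's cell. This takes $O(1)$ amortized time.

### Operations

**Decrease-key$(x)$.** If $x$ is a root, decrease its key in its room and call *lower*. Otherwise cut $x$ from its parent, change its key, and send it.

**Delete$(x)$.** If $x$ is a root, delete it from its room and call *rewrite*$(\ell(x)+1)$ with the current room minima. Otherwise remove it from its parent's child list. In both cases, send all its children.

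**Insert$(x)$.** Increment $t$, and let $2^k$ be the largest power of two dividing $t$. If $t=2^k$, create level $k$ with two empty rooms and an index cell. Then do the following.

1. At each level $0,\dots,k$, take out the closed room, close the open room, and open an empty room. Call *rewrite*$(k+1)$ with the new room minima.
2. List the roots of each room that was taken out, and discard that room. Pair its roots arbitrarily. In each pair, link the root of larger key below the other, breaking ties arbitrarily. Increase the new parent's level and send it. Send the unpaired root too, if there is one.
3. Send $x$, with level $0$.

### Analysis

**Levels are small.** A room of level $r$ stays closed for $2^r$ clock ticks before it is taken out. So an item spends at least $2^r$ ticks at level $r$ before reaching level $r+1$. An item of level $r$ thus has current age at least
$$1+\sum_{i<r}2^i=2^r.\tag{2}$$
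In particular, every level needed in step 2 exists. Moreover,
$$\Lambda:=\sum_x\ell(x)\le\sum_x\log\Gamma_x.$$

**There are few sends.** Items become roots at most $m+\Lambda$ times: through insertion, through decrease-key, or through the deletion of a parent. Hence there are at most $m+\Lambda$ links.

The sum of $k+1$ over all insertions is at most $2m$. So at most $2m$ rooms are taken out, and at most $2m$ unpaired roots are sent. The total number of sends is therefore
$$S\le4m+2\Lambda.$$

Listing the contents of a room is charged to the sends into it. By Lemma 4 and (F1), all work except the Fibonacci-heap deletions takes $O(m+\Lambda)$ time.

**Deletions from rooms are cheap.** Fix one room, of level $r$, and let $A$ be the number of sends it receives in its lifetime. Let $x_1,\dots,x_d$ be the items that the user deletes while they are in this room, ordered from newest to oldest by insertion into the heap. These deletions cost $O(d+d\log A)$.

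We claim that $i\le2\Gamma_{x_i}$. Each of $x_1,\dots,x_i$ was inserted into the heap no earlier than $x_i$, and before the room closed. At most $\Gamma_{x_i}$ of them were inserted before $x_i$ was deleted. The others were inserted after that deletion, and hence while the room was open. The room is open for at most $2^r$ ticks, and $2^r\le\Gamma_{x_i}$ by (2). This proves the claim.

Since $A^d/d!\le e^A$, we get
$$d\log A=\sum_{i=1}^d\log i+\log\frac{A^d}{d!}\le\sum_{i=1}^d(1+\log\Gamma_{x_i})+A\log e.$$

Each item is deleted at most once, and the values $A$ sum to $S$ over all rooms. So all these deletions cost $O(m+S+\sum_x\log\Gamma_x)$, which is $O(m+\sum_x\log\Gamma_x)$. ∎

## 6. Arbitrary bias: proof of Theorem 3

In Lemma 5, the child in every link is the item that a stack would delete first. We now let the possible records vote on which item will be deleted first.

**Votes.** A record $\sigma$ defines a total order $<_\sigma$ on the positive integers. The listed numbers come first, in their listed order, followed by all others in increasing order. Maintain weights $W(\sigma)$, initially $p(\sigma)$.

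Write $y\to z$ if the records with $y<_\sigma z$ hold at least half the total weight. For distinct $y$ and $z$, at least one of $y\to z$ and $z\to y$ holds.

We link $y$ below $z$ only when $y\to z$. Call this link *good for $\sigma$* if $y<_\sigma z$, and *bad for $\sigma$* otherwise. After the link, multiply $W(\sigma)$ by $1/2$ if it is good for $\sigma$, and by $3/2$ if it is bad. The link is good for at least half the weight, so the total weight never increases.

**The heap.** Maintain a heap-ordered forest whose roots form one list $r_1,\dots,r_k$, sorted by key. Find-min returns $r_1$.

To place a loose root $x$, let $i$ be the least index with $x\to r_i$, or $k+1$ if there is none. If $i>1$, then $r_{i-1}\to x$. Finding $i$ uses no key comparisons. Apply the first case that holds.

1. If $i\le k$ and $\operatorname{key}(r_i)<\operatorname{key}(x)$, link $x$ below $r_i$ and stop.
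2. If $i>1$ and $\operatorname{key}(x)<\operatorname{key}(r_{i-1})$, remove $r_{i-1}$ from the list and link it below $x$. Repeat with the updated list and weights.
3. Otherwise insert $x$ at position $i$ and stop.

This preserves heap order and keeps the list sorted. Each round makes at most two comparisons.

Insert places a singleton. Decrease-key removes the item from its parent or from the root list, changes its key, and places it. Delete removes the item and places each of its children.

**Analysis.** Let $\pi$ be the actual record. Let $G$ and $B$ count the links that are good and bad for $\pi$.

In a good link, the parent is never deleted before the child. A good link therefore lasts until its child is decreased or deleted. So each item is the child in at most one good link, plus one for each decrease-key applied to it. This gives $G\le m$.

The final weight of $\pi$ is at most the initial total weight:
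$$p(\pi)\,2^{-G}(3/2)^B\le1.$$
Since $\log(3/2)>1/2$, it follows that $B\le2m+2\log(1/p(\pi))$.

Each child placed after a deletion corresponds to a distinct bad link. So there are at most $m+B$ placements. Each round ends a placement or makes a link. The number of comparisons is thus at most
$$2\big((m+B)+(G+B)\big)\le4m+4B\le12m+8\log(1/p(\pi)).\qquad∎$$

**Entropy.** Consider any distribution on sequences of $m$ operations, and let $p$ be the distribution of their records. The expected number of comparisons is at most $12m+8H(p)$, where $H$ is Shannon entropy. This holds however the keys and the decrease-key operations depend on the record.

**The unified bound.** For $\pi=(\pi_1,\dots,\pi_d)$ and $t\ge2$, Rutschmann's unified bound [14] charges the $t$-th deletion
$$u_t=\min_{s<t}\big(1+\log|\pi_t-\pi_s|+\log(t-s)\big).$$

Use a prefix-free code that represents a positive integer $k$ in at most $2\log k+1$ bits. Encode $d+1$, then $\pi_1$ if $d\ge1$. For each $t\ge2$, encode $t-s$ and the signed difference $\pi_t-\pi_s$ for a minimizing $s$. This is a prefix-free code for records, and the actual record has length $O(m+\sum_tu_t)$.

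By Kraft's inequality, $p(\pi)=2^{-\text{length}(\pi)}$ has total weight at most one. Theorem 3 then gives $O(m+\sum_tu_t)$ comparisons, including all decrease-key operations.

## 7. Remaining questions

We do not know whether Theorem 1 holds on a pointer machine, or whether Theorems 1 and 2 have worst-case versions. Theorem 3 does not bound the time spent computing votes. Achieving the unified bound in running time with constant-time decrease-key remains open.
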